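# The expected spherical integral of the CUE in the whole complex plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novak proved that the logarithm of the expected spherical integral $K_N(q)$ of the Circular Unitary Ensemble has a quasimodular $1/N^2$ expansion for $|q|<1/e$. We obtain the asymptotics of $K_N$ to all orders on every compact subset of $\mathbb C$, with an exponentially small error after suitable truncation. The radius $1/e$ is the exact location of a phase transition. Beyond it, the expansion involves a theta function and quasimodular forms in two different nomes. We locate every zero of $K_N$ in a compact set to within $O(N^{-2})$. We also prove the quasimodular expansion for general hypergeometric functions of the CUE, in an explicit disc that is optimal for positive weights.

## 1. Introduction

### 1.1 Previously known results

With Haar probability measure on the unitary group, let
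$$K_N(q)=\iint_{\mathrm U_N\times \mathrm U_N} e^{qN\operatorname{Tr}ABA^*B^*}\,dA\,dB,\qquad P(z)=\prod_{n\ge1}\frac1{1-z^n}.$$
A partition $\lambda$ has $|\lambda|$ cells and $\ell(\lambda)$ rows. The cell $\square=(i,j)$, in row $i$ and column $j$, has content $c_\square=j-i$. The character expansion gives [N1, Proposition 2.1]
$$K_N(q)=\sum_{\ell(\lambda)\le N}\ \prod_{\square\in\lambda}\frac{q}{1+c_\square/N}.\tag{1}$$

Define $F_g$ and $\widetilde F_g$ by the formal identities
$$\log\sum_\lambda \prod_{\square\in\lambda}\frac{z}{1+tc_\square}=\sum_{g\ge1}t^{2g-2}F_g(z),\qquad
\log\sum_\lambda \prod_{\square\in\lambda}z(1+tc_\square)=\sum_{g\ge1}t^{2g-2}\widetilde F_g(z).$$
These series generate the monotone and strictly monotone Hurwitz numbers of an elliptic curve. We have $F_1=\widetilde F_1=\log P$. For $g\ge2$, both lie in the ring $\mathbb Q[E_2,E_4,E_6]$ of quasimodular forms [HIL].

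The best previous result that I know is the following.

**Theorem (Novak [N1]).** *For fixed $\varepsilon<1/e$ and $m\ge1$, uniformly on $|q|\le\varepsilon$,*
$$\log K_N(q)=\sum_{g=1}^mN^{2-2g}F_g(q)+o(N^{2-2m}).\tag{2}$$

I know of no earlier asymptotics for $K_N$ when $|q|\ge1/e$. For general hypergeometric functions of the CUE, Novak [N2] obtained the expansion of each fixed Taylor coefficient. The interchange of limits needed to pass to the functions themselves is justified in [N1] only for $K_N$.

### 1.2 New results

Write $\rho=|q|$. The function
$$\psi(s)=(1+s)\log(1+s)-s\log s-1\qquad(s\ge0)$$
increases from $-1$ to $\infty$. Put $a=a(\rho)=0$ if $\rho\le1/e$, and otherwise define $a$ by $\psi(a)=\log\rho$. Set
$$q_+=\frac q{1+a},\qquad q_-=\frac aq,\qquad Q=q_+q_-=\frac a{1+a},$$
with $q_-=0$ when $a=0$. We will see that $|q_\pm|<1$. For integers $k\ge0$ let
$$r_k=\frac1N\Big(\frac{(N+k)!}{k!}\Big)^{1/N},\qquad R_k=\prod_{j=0}^{k-1}\Big(\frac q{r_j}\Big)^N,\qquad M=\max_{k\ge0}|R_k|,$$
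$$S_m(k)=\sum_{g=1}^m\Big[(N+k)^{2-2g}F_g\Big(\frac{qN}{N+k}\Big)+k^{2-2g}\widetilde F_g\Big(\frac k{qN}\Big)\Big].$$
The terms containing $\widetilde F_g$ are omitted when $k=0$.

**Theorem 1 (all orders, all $q$).** *Fix $\frac1{2e}<\rho_0<\frac1e<\rho_1$. There is $C$ such that the following hold for all integers $N,m$ with $1\le m\le N/C$.*

*(a) For $|q|\le\rho_0$,*
$$\Big|\log K_N(q)-\sum_{g=1}^mN^{2-2g}F_g(q)\Big|\le\Big(\frac{Cm}N\Big)^{2m}.$$

*(b) For $\rho_0\le|q|\le\rho_1$,*
$$\Big|K_N(q)-\sum_{k\ge0,\ |k-aN|\le\sqrt N}R_k\,e^{S_m(k)}\Big|\le\Big(\frac{Cm}N\Big)^{2m}M.$$

Novak's expansion is the term $k=0$. The constant $C$ does not depend on $m$, so choosing $m=\lfloor N/(eC)\rfloor$ makes $(Cm/N)^{2m}$ exponentially small in $N$. The next theorem shows that $M$ is the true size of $K_N$ away from its zeros.

For $N\ge2$ put
$$\Pi_N(q)=\prod_{k\ge0}\big(1+(q/r_k)^N\big).$$
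Its zero set is $\mathcal Z_N=\{r_ke^{i\pi(2l+1)/N}:k\ge0,\ 0\le l<N\}$.

**Theorem 2 (product formula and zeros).** *Fix $\rho_1>0$. Uniformly for $|q|\le\rho_1$,*
$$K_N(q)=\frac{P(q_+)P(q_-)}{P(Q)}\,\Pi_N(q)+O(M/N).\tag{3}$$
*There is $C$ such that, for large $N$, the discs of radius $C/N^2$ centred at the points of $\mathcal Z_N\cap\{|q|\le\rho_1+1\}$ are disjoint, and each contains exactly one zero of $K_N$, counted with multiplicity. Outside these discs, for $|q|\le\rho_1$,*
$$|K_N(q)|\asymp M\min\big(1,N\operatorname{dist}(q,\mathcal Z_N)\big).$$
*In particular, $K_N$ has $a(\rho_1)N^2+O(N)$ zeros in $|q|\le\rho_1$, all simple. Every point of $\{|q|\ge1/e\}$ is a limit of zeros.*

**Theorem 3 (critical regime).** *Fix $L>0$. Uniformly on the disc $|qN|^N\le L\cdot N!$,*
$$K_N(q)=P(q)\Big(1+\frac{(qN)^N}{N!}\Big)+O(1/N).$$
*Uniformly on the closed disc $|q|\le1/e$,*
$$\log K_N(q)=F_1(q)+\frac{(eq)^N}{\sqrt{2\pi N}}+O(1/N).$$

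These results determine exactly where (2) is valid. At $\varepsilon=1/e$ it holds for $m=1$ and fails for every $m\ge2$. For $\varepsilon>1/e$ and large $N$, the logarithm does not exist on the disc.

**Theorem 4 (supercritical regime).** *Let $q=\rho e^{i\varphi}$ with $\rho>1/e$, and put*
$$\Phi(\rho)=\frac{a^2-1}2\log(1+a)-\frac{a^2}2\log a+\frac a2 .$$
*For every $J\ge1$, uniformly on compact subsets of $\{|q|>1/e\}$,*
$$K_N(q)=\frac{e^{N^2\Phi(\rho)+\zeta'(-1)}}{(NQ)^{1/12}}P(q_+)P(q_-)\Bigg[\sum_{j=0}^{J-1}\frac1{N^j}\sum_{k\in\mathbb Z}p_j(k-aN)\,Q^{(k-aN)^2/2}e^{ikN\varphi}+O(N^{-J})\Bigg].$$
*The polynomials $p_j$, given by (14), do not depend on $N$ and have degree at most $3j$. Their coefficients lie in*
$$\mathbb Q\big[a^{-1},(1+a)^{-1},E_2(q_\pm),E_4(q_\pm),E_6(q_\pm)\big].$$
*The first two are $p_0=1$ and*
$$p_1(x)=\frac{4x^3-x}{24a(1+a)}+\frac x{24}\Big(\frac{E_2(q_+)}{1+a}-\frac{E_2(q_-)}a\Big).$$

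Thus, for $q>0$, the limit of $N^{-2}\log K_N(q)$ is $0$ up to $1/e$ and $\Phi(q)$ afterwards. Since $\psi(a)+1\sim a\log(1/a)$ as $a\downarrow0$, the singularity at the transition is $\Phi(e^{t-1})\sim t^2/(2\log(1/t))$ as $t\downarrow0$.

Finally, let $G$ be a complex rational function with $G(0)=1$, bounded at infinity and without poles in $(-1,\infty)$. Put
$$K_N^G(q)=\sum_{\ell(\lambda)\le N}w(\lambda),\qquad w(\lambda)=\prod_{\square\in\lambda}q\,G(c_\square/N).$$
Writing $G(y)=\prod_i(1+u_iy)/\prod_j(1+v_jy)$, these are the expected hypergeometric functions of the CUE introduced in [N2]. By (1), the choice $G(y)=1/(1+y)$ gives $K_N$. Define
$$\Lambda=\sup_{\substack{-1\le y_1\le0\le y_2\\ y_1<y_2}}\ \frac1{y_2-y_1}\int_{y_1}^{y_2}\log|G(y)|\,dy\in[0,\infty),\qquad\rho_G=e^{-\Lambda}.$$

**Theorem 5 (hypergeometric functions).**

*(a) There are functions $F_g^G$, with $F_1^G=\log P$ and $F_g^G\in\mathbb C[E_2,E_4,E_6]$ for $g\ge2$, with the following property. For each $0<\rho_0<\rho_G$ there is $C$ such that, for $N\ge C$, the function $K_N^G$ is holomorphic and zero-free on $|q|\le\rho_0$, and there*
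$$\Big|\log K_N^G(q)-\sum_{g=1}^mN^{2-2g}F^G_g(q)\Big|\le\Big(\frac{Cm}N\Big)^{2m}\qquad\text{for all }m\ge1.$$

*(b) If $G>0$ on $(-1,\infty)$, the radius is optimal: for real $q>\rho_G$, the sum $K_N^G(q)\in(0,\infty]$ grows at least exponentially in $N$.*

*(c) If $G$ maps $(-1,\infty)$ decreasingly onto $(0,\infty)$, then Theorems 1 and 2 hold for $K_N^G$, with the notation of Section 3.*

### 1.3 Credit for ideas

We cut a highest weight at its middle row into a flat part and two partitions. This device comes from work of Lemoine [L] and Lemoine–Maïda [LM] on Yang–Mills theory on the torus, following Gross and Taylor. They obtain a theta function and two Euler products for Gaussian weights. Here the weights are complex and non-Gaussian, and the flat part lies at a height of about $aN$ that depends on $q$. The estimates must remain uniform as this height reaches the wall $\lambda_N\ge0$.

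Theta functions arise from sums over filling numbers in the same way in multi-cut matrix models [BDE]. The transition found here resembles the "birth of a cut" [E]. No theorem from these four papers is used below.

Throughout, $C$ and $\gamma$ denote positive constants that may change from line to line. They may depend on $G$ and on the fixed compact set, but not on $N$ or $q$. In Sections 2, 3 and 6 they do not depend on $m$.

## 2. An expansion lemma for content products

For $f$ holomorphic near $0$, define $b_d(t)$ by the following identity of formal series in $z$:
$$\log\sum_\lambda z^{|\lambda|}\prod_{\square\in\lambda}f(tc_\square)=\sum_{d\ge1}b_d(t)z^d .$$
Each $b_d$ is holomorphic near $0$. It is even, because transposing a partition negates its contents. Write
$$b_d(t)=\sum_{g\ge1}b_{d,g}t^{2g-2},\qquad \mathcal F_g[f]=\sum_{d\ge1}b_{d,g}.$$

**Lemma 6.** *Let $0<\theta<1$ and $\sigma>0$. There is $C=C(\theta,\sigma)$ such that the following holds for $N\ge C$. Let $f$ be holomorphic with $|f|\le\theta$ on $|y|<\sigma$. Let $(w_\lambda)$ be complex numbers, indexed by all partitions, such that*

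*(i) $|w_\lambda|\le\theta^{|\lambda|}$ for all $\lambda$;*

*(ii) $w_\lambda=\prod_{\square\in\lambda}f(c_\square/N)$ whenever $|\lambda|\le\sigma N$.*

*Then the series $\mathcal F_g[f]$ converge absolutely, and $W(z)=\sum_\lambda w_\lambda z^{|\lambda|}$ has no zero in $|z|\le1$. With the branch $\log W(0)=0$,*
$$\Big|\log W(1)-\sum_{g=1}^mN^{2-2g}\mathcal F_g[f]\Big|\le\Big(\frac{Cm}N\Big)^{2m}\qquad\text{for all }m\ge1.$$

*Proof.* Put $\eta=\theta^{-1/2}>1$ and $P_0=P(\theta\eta)$. For $|z|\le\eta$ we have $|\log P(f(0)z)|\le\log P_0$. Choose an integer $D\ge1$ with
$$\sum_{|\lambda|>D}(\theta\eta)^{|\lambda|}\le\frac1{8P_0}.$$
By Cauchy's estimate for $f'$, there is $\delta\in(0,\sigma/(2D)]$, depending only on $\theta$ and $\sigma$, such that
$$\sum_{|\lambda|\le D}\eta^{|\lambda|}\Big|\prod_{\square\in\lambda}f(tc_\square)-f(0)^{|\lambda|}\Big|\le\frac1{4P_0}\qquad(|t|\le\delta).$$

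Suppose that $(v_\lambda)$ satisfies (i), and that $v_\lambda=\prod f(tc_\square)$ for $|\lambda|\le D$, with some $|t|\le\delta$. Then $V(z)=\sum v_\lambda z^{|\lambda|}$ satisfies $|V(z)/P(f(0)z)-1|\le1/2$ on $|z|\le\eta$. So $V$ is zero-free there, and $|\log V|\le C_0:=\log(2P_0)$. Hence
$$\big|[z^d]\log V\big|\le C_0\eta^{-d}.\tag{4}$$

We use (4) twice. First let $|t|\le\delta/d$. Take $v_\lambda=\prod f(tc_\square)$ for $|\lambda|\le\max(d,D)$, and $v_\lambda=0$ otherwise. Every argument of $f$ has modulus at most $\sigma/2$, so (4) gives $|b_d(t)|\le C_0\eta^{-d}$. By Cauchy's estimate,
$$|b_{d,g}|\le C_0\eta^{-d}(d/\delta)^{2g-2}.$$
This proves the absolute convergence.

Second, let $N\ge1/\delta$ and take $v=w$, $t=1/N$. Then $W$ is zero-free on $|z|\le\eta$, and $L_d=[z^d]\log W$ satisfies $|L_d|\le C_0\eta^{-d}$. By (ii), $L_d=b_d(1/N)$ for $d\le\sigma N$.

Put $\xi=d/(\delta N)$. We claim that
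$$\Big|L_d-\sum_{g\le m}b_{d,g}N^{2-2g}\Big|\le3C_0\eta^{-d}(2\xi)^{2m}.$$
If $\xi\le1/2$, the left side is a tail of the Taylor series of $b_d$, so it is at most $\frac43C_0\eta^{-d}\xi^{2m}$. If $\xi>1/2$, bound each term separately, using $1\le(2\xi)^{2m}$ and $\xi^{2g-2}\le4^{1-g}(2\xi)^{2m}$. This proves the claim.

The lemma follows by summing over $d$, since $d^{2m}\le(2m)!\,(2/\log\eta)^{2m}\eta^{d/2}$. ∎

**The coefficients.** We have $\mathcal F_1[f]=\log P(f(0))$. Replacing $f(y)$ by $f(\nu y)$ multiplies $\mathcal F_g[f]$ by $\nu^{2g-2}$. If $f(0)=0$, every $\mathcal F_g[f]$ vanishes.

Otherwise write $f(y)=z\exp\sum_{r\ge1}\mu_ry^r$, and put $\langle h\rangle_z=P(z)^{-1}\sum_\lambda h(\lambda)z^{|\lambda|}$. As formal series in $t$,
$$\sum_{g\ge2}t^{2g-2}\mathcal F_g[f]=\log\Big\langle\exp\sum_{r\ge1}\mu_rt^r\sum_{\square\in\lambda}c_\square^r\Big\rangle_z .$$
The Bloch–Okounkov theorem [BO] states that $\langle h\rangle_z\in\mathbb Q[E_2(z),E_4(z),E_6(z)]$ whenever $h$ is a polynomial over $\mathbb Q$ in the functions
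$$\sum_i\big[(\lambda_i-i+\tfrac12)^r-(-i+\tfrac12)^r\big]=\sum_{\square\in\lambda}\big[(c_\square+\tfrac12)^r-(c_\square-\tfrac12)^r\big],\qquad r\ge1.$$
These functions span the power sums of the contents. Therefore
$$\mathcal F_g[f]\in\mathbb Q[\mu_1,\mu_2,\dots][E_2(z),E_4(z),E_6(z)]\qquad(g\ge2).\tag{5}$$

## 3. Proof of Theorem 1

In Sections 3 and 4, $G$ is any function as in Theorem 5(c), so these sections also prove that statement. The function $H=1/G$ is holomorphic near $[-1,\infty)$ and increases strictly from $H(-1)=0$ to $\infty$. Define
$$\psi(s)=\int_{s-1}^s\log H,\qquad r_k^N=\prod_{i=0}^{N-1}H\Big(\frac{k-i}N\Big),\qquad T(s)=\frac{H(s-1)}{H(s)},$$
$$f_s^+(y)=\frac q{H(s+y)},\qquad f_s^-(y)=\frac{H(s-1-y)}q .$$
Extend $T$ by $0$ to $s<0$.

By monotonicity, $\rho_G=e^{\psi(0)}<1$. Put $\rho_*=\exp\big(2\int_{-1}^{-1/2}\log H\big)<\rho_G$. These two numbers replace $1/e$ and $1/(2e)$ in the statements. Define $a$, $R_k$, $M$, $\Pi_N$ and $\mathcal Z_N$ as before. Replace $F_g$ by $\mathcal F_g[qG]$ in Theorem 1(a), and set
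$$q_\pm=f_a^\pm(0),\qquad Q=T(a),\qquad S_m(k)=\sum_{g=1}^mN^{2-2g}\big(\mathcal F_g[f^+_{k/N}]+\mathcal F_g[f^-_{k/N}]\big).$$
For $H(y)=1+y$, all of this agrees with Section 1. For $S_m(k)$ this follows from the scaling rule of Section 2.

### 3.1 Rectangles

The number $R_k$ is the weight $w(\lambda)$ of the rectangle with $N$ rows and $k$ columns. Since $H$ increases, so does $r_k$, and
$$\psi(k/N)\le\log r_k\le\psi((k+1)/N),\qquad (r_{k-1}/r_k)^N=T(k/N)\quad(k\geq 1\text{ in the last formula}).\tag{6}$$
Let $\rho\le\rho_1$, and let $\kappa$ be the least $k$ with $r_k\ge\rho$. Then $M=|R_\kappa|$, and (6) gives $|\kappa-aN|\le1$.

For $j\ge0$ put $u_j=(q/r_{\kappa+j})^N$. Put $v_j=(r_{\kappa-1-j}/q)^N$ for $j<\kappa$, and $v_j=0$ for $j\ge\kappa$. Then $|u_0|,|v_0|\le1$, and
$$u_0v_0=T\Big(\frac\kappa N\Big),\qquad u_j=u_{j-1}T\Big(\frac{\kappa+j}N\Big),\qquad v_j=v_{j-1}T\Big(\frac{\kappa-j}N\Big).\tag{7}$$
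Let $\tau=\max\{T(s):s\le a(\rho_1)+2\}<1$. By (7), $|u_j|\le\tau^{\min(j,N)}$ and $|v_j|\le\tau^j$.

We have $R_{\kappa+j}=R_\kappa u_0\cdots u_{j-1}$ and $R_{\kappa-j}=R_\kappa v_0\cdots v_{j-1}$. Also $\sum_{i<j}\min(i,N)\ge j\min(j,N)/4$ for $j\ge2$. Hence
$$|R_{\kappa+j}|\le M\,\tau^{|j|\min(|j|,N)/4}\qquad(|j|\ge2,\ \kappa+j\ge0).\tag{8}$$

### 3.2 A column inequality, and part (a)

The factors $\rho/H(c_\square/N)$ increase down each column. Their geometric mean over the part of column $j$ lying in $\lambda$ is therefore at most their geometric mean over all $N$ rows, which is $\rho/r_{j-1}$. Thus
$$|w(\lambda)|\le\prod_{(i,j)\in\lambda}\frac\rho{r_{j-1}}=\prod_{i=1}^N|R_{\lambda_i}|^{1/N}.\tag{9}$$
Since $r_k\to\infty$, the series $K_N^G(q)$ converges absolutely for every $q$.

Since $r_k\ge\rho_G$, (9) also gives $|w(\lambda)|\le(\rho_0/\rho_G)^{|\lambda|}$ for $\rho\le\rho_0$. Apply Lemma 6 with $f=qG$, $\theta=\rho_0/\rho_G$, a small $\sigma<1$, and $w_\lambda=w(\lambda)$ extended by zero to $\ell(\lambda)>N$. This proves Theorem 1(a).

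### 3.3 Part (b)

Now let $\rho_0\le\rho\le\rho_1$, with $N$ large.

**Step 1: an exact decomposition.** Put $n=\lceil N/2\rceil$. To a partition $\lambda$ with at most $N$ rows associate
$$k=\lambda_n,\qquad\alpha_i=\lambda_i-k\quad(i<n),\qquad\beta_i=k-\lambda_{N+1-i}\quad(i\le N-n).$$
This is a bijection onto the triples $(k,\alpha,\beta)$ in which $k\ge0$ and $\alpha,\beta$ are partitions with $\ell(\alpha)\le n-1$, $\ell(\beta)\le N-n$ and $\beta_1\le k$.

A cell of $\alpha$ with content $c$ adds a cell of content $k+c$ to the rectangle. A cell of $\beta$ with content $c$ removes a cell of content $k-N-c$. Hence, with $s=k/N$,
$$\sum_{\lambda:\ \lambda_n=k}w(\lambda)=R_kW_k^+W_k^-,$$
where
$$W_k^+=\sum_{\ell(\alpha)\le n-1}\ \prod_{\square\in\alpha}f_s^+(c_\square/N),\qquad W_k^-=\sum_{\ell(\beta)\le N-n,\ \beta_1\le k}\ \prod_{\square\in\beta}f_s^-(c_\square/N).$$

**Step 2: values of $k$ near $aN$.** For $\rho>0$ and $s\ge0$, define continuous functions $\theta_\pm(\rho,s)$ by
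$$\log\theta_+=2\int_{s-1/2}^s\log\frac\rho H,\qquad\log\theta_-=2\int_{s-1}^{s-1/2}\log\frac H\rho .$$

A cell in row $i$ of $\alpha$ contributes a factor of modulus at most $\rho/H(y)$, for every $y\in[s-\frac iN,s-\frac{i-1}N]$. So for a column of height $h\le N/2$, the logarithm of the modulus of its contribution is at most
$$N\int_{s-h/N}^s\log\frac\rho H\le h\log\theta_+ .$$
Similarly, a cell in row $i$ of $\beta$ contributes a factor of modulus at most $H(y)/\rho$, for every $y\in[s-1+\frac{i-1}N,s-1+\frac iN]$. Here the condition $\beta_1\le k$ keeps all arguments of $H$ in $(-1,\infty)$. The corresponding column bound is $h\log\theta_-$.

The summands of $W_k^+$ and $W_k^-$ therefore have modulus at most $\theta_+^{|\alpha|}$ and $\theta_-^{|\beta|}$. By monotonicity we also have $|f_s^\pm(0)|\le\theta_\pm$.

We next check that $\theta_\pm<1$ at $s=a$. The mean of $\log H$ exceeds $\psi(a)$ on $[a-\frac12,a]$, and is less than $\psi(a)$ on $[a-1,a-\frac12]$.

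- We always have $\log\rho\le\psi(a)$, so $\theta_+<1$.
- If $\rho\ge\rho_G$, then $\log\rho=\psi(a)$, so $\theta_-<1$.
- If $\rho_0\le\rho<\rho_G$, then $a=0$ and $\theta_-=\rho_*/\rho<1$.

In particular $|q_\pm|<1$. By compactness there are $\epsilon\in(0,1)$, $\theta<1$ and $\sigma\in(0,\frac14)$ with the following property. Whenever $\rho\in[\rho_0,\rho_1]$, $s\ge0$ and $|s-a|\le\epsilon$, we have $\theta_\pm\le\theta$, and the functions $f_s^\pm$ are holomorphic and bounded by $\theta$ on $|y|<\sigma$.

For such $s=k/N$, the summands of $W_k^\pm$, extended by zero, satisfy hypothesis (i) of Lemma 6. They also satisfy (ii). Indeed, the row restrictions are vacuous for partitions of size at most $\sigma N$. If $\beta_1>k$, then $\beta$ contains the cell $(1,k+1)$, whose factor is
$$f_s^-(k/N)=H(-1)/q=0.$$
So the restriction $\beta_1\le k$ changes nothing in (ii). This is why the estimate is uniform down to $k=0$.

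Lemma 6 now gives, for $|k-aN|\le\epsilon N$,
$$|W_k^+W_k^-|\le P(\theta)^2,\qquad W_k^+W_k^-=e^{S_m(k)+\Delta_k},\qquad|\Delta_k|\le2(C_1m/N)^{2m}.\tag{10}$$

**Step 3: values of $k$ far from $aN$.** Put $x_k=(|R_k|/M)^{1/(2N)}\le1$. By (8), $\sum_kx_k\le CN$, and $x_k\le e^{-\gamma N}$ whenever $|k-aN|>\epsilon N$.

If $|\lambda_n-aN|>\epsilon N$, then at least $N/2$ of the parts $\lambda_1,\dots,\lambda_N$ satisfy the same inequality, because the parts are ordered. By (9),
$$\sum_{|\lambda_n-aN|>\epsilon N}|w(\lambda)|\le M\sum_{|\lambda_n-aN|>\epsilon N}\ \prod_{i=1}^Nx_{\lambda_i}^2\le Me^{-\gamma N^2/2}(CN)^N .$$

**Step 4: conclusion.** By (8) and (10), the values of $k$ with $\sqrt N<|k-aN|\le\epsilon N$ contribute at most $CMe^{-\gamma N}$.

For $|k-aN|\le\sqrt N$ and $m\le N/C_1$, (10) gives
$$|W_k^+W_k^--e^{S_m(k)}|\le C(C_1m/N)^{2m}.$$
By (8), $\sum_k|R_k|\le CM$. The total error is therefore at most
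$$CM\big[(C_1m/N)^{2m}+e^{-\gamma N}\big].$$
Since $e^{-\gamma N}\le(2m)!/(\gamma N)^{2m}$, part (b) follows. ∎

## 4. Proof of Theorem 2

We may enlarge $\rho_1$, so assume $\rho_1>\rho_G$.

### 4.1 The product formula

We first show that, uniformly for $|q|\le\rho_1$,
$$K_N^G(q)=P(q_+)P(q_-)\sum_{k\ge0}R_k+O(M/N).\tag{11}$$
For $\rho\le\rho_0$ this follows from Theorem 1(a), because $a=0$ and $|R_k|\le(\rho_0/\rho_G)^{Nk}$. For $\rho\ge\rho_0$, use Theorem 1(b) with $m=1$. In its range of summation,
$$e^{S_1(k)}=P(f^+_{k/N}(0))\,P(f^-_{k/N}(0))=P(q_+)P(q_-)+O\Big(\frac{1+|k-\kappa|}N\Big).$$
Together with (8), this gives (11).

Next, we have the exact identities
$$\frac1{R_\kappa}\sum_kR_k=1+\sum_{j\ge0}(u_0\cdots u_j+v_0\cdots v_j),\qquad\frac{\Pi_N}{R_\kappa}=\prod_{j\ge0}(1+u_j)(1+v_j).\tag{12}$$
Put $T_0=u_0v_0$, $u_j'=u_0T_0^j$ and $v_j'=v_0T_0^j$. The function $T$ is Lipschitz on $(-\infty,a(\rho_1)+2]$. So (7) gives $T_0=Q+O(1/N)$ and
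$$|u_j-u_j'|+|v_j-v_j'|\le Cj^2\tau^{j-1}/N\qquad(j\le N).$$

Since $H$ is rational and tends to infinity, (6) gives $r_k\ge\gamma(1+k/N)$. Thus $\Pi_N$ converges for $N\ge2$, and
$$\sum_{j>N}|u_j|\le\tau^{N-2}\sum_{k}(\rho/r_k)^2=O(N\tau^N).$$
The other three sequences are bounded in modulus by $\tau^j$. Hence $\|u-u'\|_{\ell^1}+\|v-v'\|_{\ell^1}=O(1/N)$. All four sequences have bounded $\ell^1$ norms and entries of modulus at most $1$.

Replacing $(u,v)$ by $(u',v')$ therefore changes each right side of (12) by $O(1/N)$. For the product this is the usual telescoping estimate. For the sum, use
$$|u_0\cdots u_j-u_0'\cdots u_j'|\le|u_j-u_j'|+|u_j'|\,\|u-u'\|_{\ell^1}.$$

Jacobi's triple product identity reads
$$1+\sum_{n\ge1}(u_0^n+v_0^n)T_0^{n(n-1)/2}=\frac1{P(T_0)}\prod_{j\ge0}(1+u_0T_0^j)(1+v_0T_0^j).$$
It follows that $\sum_kR_k=\Pi_N/P(Q)+O(M/N)$. With (11), this proves (3).

### 4.2 The zeros

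We use the preceding estimates on the larger disc $|q|\le\rho_1+2$. By (6), distinct points of $\mathcal Z_N$ in this disc are at least $\gamma/N$ apart.

For $j\ge1$ we have $|u_j|,|v_j|\le\tau$, and the sums of these moduli are bounded. Also, one of $|u_0|,|v_0|$ is at most $\sqrt\tau$. So (12) gives
$$|\Pi_N|\asymp M\min(|1+u_0|,|1+v_0|).$$
If $|1+u_0|\le\frac12$, write $u_0=-e^\omega$ with $|\omega|\le2|1+u_0|$. Then $qe^{-\omega/N}\in\mathcal Z_N$, so $N\operatorname{dist}(q,\mathcal Z_N)\le C|1+u_0|$. The same argument applies to $v_0$.

Conversely, suppose that $N\operatorname{dist}(q,\mathcal Z_N)$ is smaller than a suitable constant. By the spacing of the radii $r_k$, the nearest point of $\mathcal Z_N$ has modulus $r_\kappa$ or $r_{\kappa-1}$. Then $|1+u_0|$ or $|1+v_0|$ is at most $CN\operatorname{dist}(q,\mathcal Z_N)$. Therefore
$$|\Pi_N(q)|\asymp M\min\big(1,N\operatorname{dist}(q,\mathcal Z_N)\big).\tag{13}$$

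The function $\Omega(q)=P(q_+)P(q_-)/P(Q)$ is continuous, nowhere zero, and independent of $N$. By (3) and (13), there is $C$ such that, for large $N$,
$$|K_N^G-\Omega\,\Pi_N|\le\tfrac12|\Omega\,\Pi_N|\qquad\text{whenever }\operatorname{dist}(q,\mathcal Z_N)\ge C/N^2 .$$
This gives the two-sided bound outside the discs.

On the boundary of each disc, $K_N^G$ and $\Omega\,\Pi_N$ have the same winding number about $0$. The winding number of $\Omega$ is $0$, since $\Omega$ is continuous and nonzero on the whole disc. That of $\Pi_N$ is $1$. By the argument principle, the disc contains exactly one zero of $K_N^G$.

Each circle $|q|=r_k$ carries $N$ points of $\mathcal Z_N$, and $a(\rho)N+O(1)$ of these circles lie in $|q|\le\rho$. This gives the count of zeros. Finally, (6) and the continuity of $\psi$ show that $\operatorname{dist}(q,\mathcal Z_N)\to0$ whenever $|q|\ge\rho_G$. ∎

## 5. The critical and supercritical regimes

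In this section $H(y)=1+y$.

**Proof of Theorem 3.** Put $X=(qN)^N/N!$, so that $(q/r_k)^N=X/\binom{N+k}k$. Suppose $|X|\le L$ and $N$ is large. Then $|q|\le1/2$ and $\kappa\le1$. Hence $a\le2/N$, $M\le\max(1,L)$, and $\Omega(q)=P(q)+O(1/N)$.

Since $\sum_{k\ge1}\binom{N+k}k^{-1}=\frac1{N-1}$, we have $\Pi_N=1+X+O(1/N)$. The first assertion now follows from (3).

On $|q|\le1/e$, Stirling's formula gives
$$X=\frac{(eq)^N}{\sqrt{2\pi N}}\big(1+O(1/N)\big).$$
So $K_N/P=1+X+O(1/N)$ is uniformly close to $1$ there. Taking logarithms gives the second assertion. ∎

**Proof of Theorem 4.** Here $a$ stays in a compact subset of $(0,\infty)$. Fix $m$ with $2m\ge J$. We use the classical expansion of the Barnes function [DLMF, §5.17], in which $B_{2g}$ are the Bernoulli numbers:
$$\log\prod_{j<n}j!=\frac{n^2}2\log n-\frac{3n^2}4+\frac n2\log2\pi-\frac{\log n}{12}+\zeta'(-1)+\sum_{g=2}^m\frac{B_{2g}\,n^{2-2g}}{2g(2g-2)}+O(n^{-2m}).$$
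Apply it with $n=k$, $N$ and $N+k$ to
$$R_k=(qN)^{kN}\,\frac{\prod_{j<k}j!\ \prod_{j<N}j!}{\prod_{j<N+k}j!}.$$
For $|k-aN|\le\sqrt N$ this gives
$$R_ke^{S_m(k)}=N^{-1/12}e^{\zeta'(-1)+ikN\varphi}\exp\Big(\sum_{g=0}^mN^{2-2g}U_g(k/N)+O(N^{-2m})\Big),$$
where
$$U_0(s)=s\log\rho+\frac{s^2}2\log s-\frac{(1+s)^2}2\log(1+s)+\frac{3s}2,$$
$$U_1(s)=-\frac1{12}\log\frac s{1+s}+\log P\Big(\frac q{1+s}\Big)+\log P\Big(\frac sq\Big),$$
and, for $g\ge2$,
$$U_g(s)=\frac{B_{2g}\big(1+s^{2-2g}-(1+s)^{2-2g}\big)}{2g(2g-2)}+(1+s)^{2-2g}F_g\Big(\frac q{1+s}\Big)+s^{2-2g}\widetilde F_g\Big(\frac sq\Big).$$

These functions are analytic near $s=a$, uniformly in $q$. We have $U_0'=\log\rho-\psi$ and $U_0''(s)=\log\frac s{1+s}$. Hence
$$U_0(a)=\Phi(\rho),\qquad U_0'(a)=0,\qquad U_0''(a)=\log Q.$$
Taking $k=\kappa$ shows that $M\asymp N^{-1/12}e^{N^2\Phi(\rho)}$.

Define the polynomials $p_j$ by the formal identity
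$$\sum_{j\ge0}p_j(x)t^j=\exp\Bigg(\sum_{\substack{g,r\ge0\\2g-2+r\ge1}}t^{2g-2+r}\,U_g^{(r)}(a)\frac{x^r}{r!}\Bigg).\tag{14}$$
In the exponent, the coefficient of $t^j$ has degree at most $j+2\le3j$ in $x$. So $\deg p_j\le3j$.

Put $x=k-aN$. By (8) and (10), the terms in Theorem 1(b) with $|x|>N^{1/4}$ contribute $O(Me^{-\gamma\sqrt N})$. For $|x|\le N^{1/4}$ we have $(1+|x|)^3/N=o(1)$, and Taylor's theorem gives
$$\exp\Big(\sum_{g=0}^mN^{2-2g}U_g(k/N)\Big)=e^{N^2\Phi(\rho)+U_1(a)}\,Q^{x^2/2}\Big[\sum_{j<J}\frac{p_j(x)}{N^j}+O\Big(\frac{(1+|x|)^{3J}}{N^J}\Big)\Big].$$
Here $e^{U_1(a)}=Q^{-1/12}P(q_+)P(q_-)$. Since $Q$ is bounded away from $1$, the remainders weighted by $Q^{x^2/2}$ sum to $O(N^{-J})$. For the same reason, the sum can be extended to all $k\in\mathbb Z$ within this error. This proves the expansion.

It remains to identify the coefficients. Consider the ring generated over $\mathbb Q$ by $s^{-1}$, $(1+s)^{-1}$ and the values of $E_2,E_4,E_6$ at $q/(1+s)$ and $s/q$. It is closed under $d/ds$, because $\mathbb Q[E_2,E_4,E_6]$ is closed under $z\,d/dz$ by Ramanujan's identities.

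This ring contains $U_g$ for $g\ge2$, and it contains $U_0'''=1/(s(1+s))$. Since $z\frac d{dz}\log P=(1-E_2)/24$, it also contains
$$U_1'(s)=-\frac1{24s(1+s)}+\frac{E_2(q/(1+s))}{24(1+s)}-\frac{E_2(s/q)}{24s}.$$
So it contains every derivative that occurs in (14). Finally, $p_1(x)=U_0'''(a)x^3/6+U_1'(a)x$, which is the stated formula. ∎

## 6. Proof of Theorem 5

Part (c) was proved in Sections 3 and 4.

**Part (a).** Put $h=\log|G|$. Choose $\epsilon>0$ with $\theta=\rho_0e^{\Lambda+\epsilon}<1$. Choose $\sigma\in(0,1)$ such that $G$ is holomorphic and $|G|\le e^\epsilon$ on $|y|\le\sigma$.

We claim that, for all large $N$ and all integers $0\le l<N$ and $n\ge0$,
$$\sum_{c=-l}^nh(c/N)\le d(\Lambda+\epsilon),\qquad\text{where }d=l+n+1.\tag{15}$$
If $d\le\sigma N$, this follows from the choice of $\sigma$ and from $\Lambda\ge0$.

Let $d>\sigma N$. On the real line $|G|^2$ is a rational function, so $(-1,\infty)$ splits into finitely many intervals on which $h$ is monotone. Within each of them, compare $h(c/N)$ with the mean of $h$ over the adjacent grid interval of length $1/N$ on the side where $h$ is larger. This matches all but $O(1)$ grid points of $[-l/N,n/N]$ bijectively with all but $O(1)$ of its grid intervals. At each matched point, $h(c/N)$ is at most the corresponding mean.

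At an unmatched point we have $h(c/N)\le C\log N$. This is because $c/N\ge-1+1/N$ and the only possible pole of $G$ in $[-1,\infty]$ is at $-1$. On an unmatched interval, the mean of $|h|$ is at most $C\log(N+d)$, because $h$ is a constant plus a finite sum of terms $\pm\log|y-y_0|$. Therefore
$$\sum_{c=-l}^nh(c/N)\le N\int_{-l/N}^{n/N}h+C\log(N+d)\le d\Lambda+C\log(N+d).$$
For large $N$, the last term is at most $\epsilon d$ for all $d>\sigma N$. This proves (15).

A partition with at most $N$ rows is the disjoint union of its diagonal hooks. The contents of each hook form an interval $\{-l,\dots,n\}$ with $0\le l<N$ and $n\ge0$. So (15) gives $|w(\lambda)|\le\theta^{|\lambda|}$ for $|q|\le\rho_0$.

Lemma 6 with $f=qG$ now gives the expansion, with $F_g^G(q)=\mathcal F_g[qG]$. Quasimodularity follows from (5).

**Part (b).** Let $q>\rho_G$. By the definition of $\Lambda$ and continuity, there are $-1<y_1\le0\le y_2$ with
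$$I=\int_{y_1}^{y_2}\log(qG)>0.$$
The hook with leg $\lfloor-y_1N\rfloor$ and arm $\lfloor y_2N\rfloor$ has at most $N$ rows, and its weight is $e^{NI+O(1)}$. All weights are positive, so $K_N^G(q)\ge e^{NI+O(1)}$. ∎

## References

[BO] S. Bloch and A. Okounkov, *The character of the infinite wedge representation*, Adv. Math. 149 (2000), 1–60.

[BDE] G. Bonnet, F. David and B. Eynard, *Breakdown of universality in multi-cut matrix models*, J. Phys. A 33 (2000), 6739–6768.

[DLMF] *NIST Digital Library of Mathematical Functions*.

[E] B. Eynard, *Universal distribution of random matrix eigenvalues near the "birth of a cut" transition*, J. Stat. Mech. (2006), P07005.

[HIL] M. A. Hahn, J.-W. M. van Ittersum and F. Leid, *Triply mixed coverings of arbitrary base curves: quasimodularity, quantum curves and a mysterious topological recursion*, arXiv:1901.03598.

[L] T. Lemoine, *Large $N$ behaviour of the two-dimensional Yang–Mills partition function*, arXiv:1911.07010.

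[LM] T. Lemoine and M. Maïda, *Gaussian measure on the dual of $\mathrm U(N)$, random partitions, and topological expansion of the partition function*, arXiv:2405.08393.

[N1] J. Novak, *Quasimodular asymptotics of spherical integrals*, arXiv preprint, February 2025.

[N2] J. Novak, *Hypergeometric functions of random matrices and quasimodular forms*, arXiv:2410.04243.
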